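\documentclass{amsart}
\usepackage{amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\fraM}{{\mathfrak M}}

\begin{document}
\title[Buchsbaum algebras with minimal multiplicity]
{A short proof of the Goto--Yoshida theorem on Buchsbaum algebras with minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Goto and Yoshida's lower bound for the multiplicity of a homogeneous Buchsbaum algebra, and of their characterization of the algebras attaining it. The proof starts from the definition of a Buchsbaum ring and rests on one lemma, proved by induction on the dimension. Further, we show that the linearity of the resolution can be omitted from one of their conditions, which answers a question they raised.
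\end{abstract}
\maketitle

\section{Introduction}

In this paper we prove the Goto--Yoshida theorem on Buchsbaum algebras with minimal multiplicity directly from the definitions. Let us begin with its background.

In 1983, Goto \cite{Go} showed that a $d$-dimensional Buchsbaum local ring $A$ satisfies
\[
 e(A) \ge 1+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i(A),
\]
where $e(A)$ is the multiplicity and $h^i(A)$ is the length of the $i$th local cohomology module. His tool was the ideal
\[
 \Sigma(Q)=Q+\sum_{i=1}^d \bigl((a_1,\ldots,\widehat{a_i},\ldots,a_d):a_i\bigr)
\]
attached to a parameter ideal $Q=(a_1,\ldots,a_d)$. For Stanley--Reisner rings, Terai and Yoshida \cite{TY} found a bound which takes the initial degree into account. In 2006, Goto and Yoshida \cite[Theorems 3.2 and 4.1]{GY} obtained such a bound for all homogeneous Buchsbaum algebras, and determined when it is attained.

Their proof draws on five results from the theory of Buchsbaum rings:
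\begin{itemize}
\item Goto's formula for the length of $A/\Sigma(Q)$ \cite{Go};
\item the regularity bound of Hoa and Miyazaki \cite{HM};
\item the criterion of Eisenbud and Goto for a Buchsbaum algebra to have linear resolution \cite{EG};
\item the description of the top local cohomology module $H^d_\fraM(A)$ as the increasing union of the modules $A/\Sigma(a_1^\ell,\ldots,a_d^\ell)$;
\item an explicit formula for $\Hom_A(A/Q,H^d_\fraM(A))$ inside this union.
\end{itemize}

Our purpose is to give a proof which assumes none of them. The first comes out along the way, and the other four are not needed. We work with a single map $\varphi\colon A/Q\to H^d_\fraM(A)(-d)$. One short induction (Lemma \ref{Key}) identifies its kernel with $\Sigma(Q)/Q$, computes the Hilbert function of the kernel, and shows that \emph{socle elements of degree $n$ lift along $\varphi$ whenever the kernel vanishes in degree $n+1$}. When the multiplicity is minimal, the kernel is the whole socle of $A/Q$ and lies in one degree. This leaves only one possible degree for the socle of $H^d_\fraM(A)$, so the $a$-invariant, the regularity and the socle are determined at the same time.

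The two assertions on the kernel are known. They go back to Goto \cite[Proposition 3.6]{Go}, and their graded form is due to Murai, Novik and Yoshida \cite[Theorem 2.3]{MNY}. The construction of $\varphi$ from connecting maps, and the commutative square in our induction, come from the work of Novik and Swartz on the socle of $A/Q$ \cite[Section 2]{NS}; see also Nagel \cite{Na}. What we add is the lifting of socle elements, which takes a few more lines with the same diagram, and the direct deduction of the theorem from it.

The paper is arranged as follows. In Section 2, we fix notation and derive the exact sequences of a hyperplane section. In Section 3, we prove the lemma and the lower bound.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Ineq} (The Goto--Yoshida bound).}
Consider a homogeneous Buchsbaum $k$-algebra $A$ of dimension $d\ge1$, codimension $c\ge1$ and initial degree $q\ge2$, with graded maximal ideal $\fraM$. For every ideal $Q$ generated by a linear system of parameters one has $\Sigma(Q)\subseteq\fraM^{q-1}+Q$, and
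\[
 e(A)\ge\binom{c+q-2}{q-2}+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i(A).
\]
The two sides differ by the length of $(\fraM^{q-1}+Q)/\Sigma(Q)$.

\par\vspace{2mm}
In the case of equality, $A$ is said to have \emph{minimal multiplicity of degree $q$}. Section 4 contains the proof of the main theorem.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Main} (The Goto--Yoshida characterization).}
For $A$ and $Q$ as above, each of the following conditions implies all the others:
\begin{enumerate}
\item $A$ has minimal multiplicity of degree $q$.
\item $a(A)=q-d-2$.
\item $H^i_\fraM(A)$ is concentrated in degree $q-1-i$ for each $i<d$, and $H^d_\fraM(A)$ vanishes in degrees $\ge q-d-1$.
\item The resolution of $A$ is $q$-linear, and $\sum_{i=0}^{d-1}\binom di h^i(A)=\binom{\reg A+c-1}{c-1}$.
\item $\Sigma(Q)=\fraM^{q-1}+Q$.
\end{enumerate}
They also imply that $\reg A=q-1$ and $\Soc H^d_\fraM(A)=[H^d_\fraM(A)]_{q-d-2}$.

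\par\vspace{2mm}
After the proof we show that the equality in (4) already forces the resolution to be linear. This was left open in \cite[Remark 4.9]{GY}. In Section 5, we illustrate the lemma by two examples.

\section{Preliminaries}

Let $k$ be an infinite field and $S=k[X_1,\ldots,X_v]$ with the standard grading. Let $A=S/I$ be a homogeneous $k$-algebra of dimension $d$, where $I\subseteq(X_1,\ldots,X_v)^2$, and let $\fraM$ be its graded maximal ideal. We put $\codim A=v-d$. For a graded $A$-module $M$ we write $\Soc M=0:_M\fraM$. If $M$ is finitely generated, then $F(M,t)$ is its Hilbert series, and we put
\[
 L^i(M)=H^i_\fraM(M)(-i),\qquad h^i(M)=\dim_k H^i_\fraM(M).
\]
Thus $[L^i(M)]_n=[H^i_\fraM(M)]_{n-i}$. With this shift, the connecting maps below preserve degrees.

We use the following general facts; see \cite[Sections 3.5, 3.6 and 4.3]{BH}. Every $L^i(A)$ vanishes in large degrees, $L^i(A)=0$ for $i>d$, and $L^d(A)\ne0$. The top nonzero degree of $L^d(A)$ is $a(A)+d$, by the definition of the $a$-invariant. The regularity $\reg A=\max\{j-i:\beta^S_{i,j}(A)\ne0\}$ satisfies
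\begin{equation}\label{eq:reg}
 \reg A=\max\{n : [L^i(A)]_n\ne0 \text{ for some } i\}.
\end{equation}
If $I\ne0$, its least nonzero degree $q=\indeg A$ is the \emph{initial degree}. Clearly $\reg A\ge q-1$, and the resolution of $A$ is called \emph{$q$-linear} when $\reg A=q-1$.

\begin{defn}[see \cite{SV}]\label{Bbm}
The algebra $A$ is \emph{Buchsbaum} if every homogeneous system of parameters $a_1,\ldots,a_d$ satisfies
\[
 (a_1,\ldots,a_{i-1}):a_i=(a_1,\ldots,a_{i-1}):\fraM\qquad(1\le i\le d).
\]
\end{defn}

This is equivalent to the Buchsbaum property of $A_\fraM$ \cite[Theorem I.3.7]{SV}. By a \emph{parameter} we mean a member of a homogeneous system of parameters. If $A$ is Buchsbaum and $a$ is a parameter, then $A/aA$ is Buchsbaum by the definition.

Let us recall the connecting map of a hyperplane section. Suppose that $M$ is finitely generated and graded, that $a\in A_1$, and that $0:_Ma$ has finite length. Then the surjection $a\colon M(-1)\to aM$ induces isomorphisms on $H^i_\fraM$ for $i\ge1$. So the sequence $0\to aM\to M\to M/aM\to0$ gives graded exact sequences
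\begin{equation}\label{eq:delta}
 L^i(aM)\longrightarrow L^i(M)\longrightarrow L^i(M/aM)
 \stackrel{\delta}{\longrightarrow} 0:_{L^{i+1}(M)}a\longrightarrow0
 \qquad(i\ge0).
\end{equation}
By construction, $\delta$ is natural with respect to graded homomorphisms between two such modules $M$. Apart from the shift of degrees, \eqref{eq:delta} holds for a form $a$ of any positive degree.

The next lemma is standard \cite[Chapter I]{SV}. We include its proof so that nothing about Buchsbaum rings is assumed.

\begin{lemma}\label{Section}
Let $A$ be Buchsbaum with $d\ge1$, and let $a\in A_1$ be a parameter.
\begin{enumerate}
\item $0:a=H^0_\fraM(A)$, and $\fraM H^i_\fraM(A)=0$ for $i<d$.
\item For $0\le i<d$ the sequence
\[
 0\longrightarrow L^i(A)\longrightarrow L^i(A/aA)
 \stackrel{\delta}{\longrightarrow}0:_{L^{i+1}(A)}a\longrightarrow0
\]
is exact. If $i+1<d$, then the image of $\delta$ is all of $L^{i+1}(A)$.
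\item If $Q$ is generated by a linear system of parameters, then
\[
 \dim_kA/Q=e(A)+\sum_{i=0}^{d-1}\binom{d-1}{i}h^i(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $0:a^n=0:\fraM$ for all $n\ge1$, which gives both assertions on $H^0_\fraM(A)$. If $1\le i<d$, then an element of $H^i_\fraM(A)$ is killed by some $a^n$, so it comes from $H^{i-1}_\fraM(A/a^nA)$ by \eqref{eq:delta}. This module is killed by $\fraM$, by induction on $i$.

(2) Take $M=A$ in \eqref{eq:delta}. For $1\le i<d$ the first map has image $aL^i(A)=0$. For $i=0$ its source is zero, since $aA\cong(A/H^0_\fraM(A))(-1)$. The last assertion follows from (1).

(3) Take for $a$ the first generator of $Q$. By (1),
\begin{equation}\label{eq:hilb}
 F(A/aA,t)=(1-t)F(A,t)+tF(H^0_\fraM(A),t).
\end{equation}
For $d=1$, let $t\to1$. For $d\ge2$, we have $e(A/aA)=e(A)$ by \eqref{eq:hilb}, and $h^i(A/aA)=h^i(A)+h^{i+1}(A)$ for $i\le d-2$ by (2). Now use induction on $d$.
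\end{proof}

\section{The lower bound}

In this section, let $A$ be a homogeneous Buchsbaum $k$-algebra with a linear system of parameters $a_1,\ldots,a_d$. We put
\[
 Q=(a_1,\ldots,a_d),\qquad R=A/Q,\qquad N=\Sigma(Q)/Q,
\]
and we let $\varphi$ be the composite
\[
 R=L^0(A/Q)\stackrel{\delta}{\longrightarrow}L^1(A/(a_1,\ldots,a_{d-1}))
 \stackrel{\delta}{\longrightarrow}\cdots\stackrel{\delta}{\longrightarrow}
 L^{d-1}(A/a_1A)\stackrel{\delta}{\longrightarrow}L^d(A).
\]
Before turning to the bound, let us prove the lemma on which both theorems rest.

\begin{lemma}\label{Key}
For every $d\ge0$ and every integer $n$, the following hold.
\begin{enumerate}
\item $\Ker\varphi=N$.
\item $\dim_kN_n=\sum_{i=0}^{d-1}\binom di\dim_k[L^i(A)]_n$.
\item If $N_{n+1}=0$, then $[\Soc L^d(A)]_n\subseteq\varphi(\Soc R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $N=0$ and $\varphi$ is the identity. Let $d\ge1$. The algebra $B=A/a_1A$ with the parameters $a_2,\ldots,a_d$ has the same quotient $R$. Write $N'\subseteq R$ and $\psi\colon R\to L^{d-1}(B)$ for its ideal and its map. Let $E$ be the image in $R$ of
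\[
 L^0(A/(a_2,\ldots,a_d))=\bigl((a_2,\ldots,a_d):a_1\bigr)/(a_2,\ldots,a_d).
\]
By the definitions, $N=N'+E$ and $\varphi=\delta\psi$. Consider the diagram
\[
\minCDarrowwidth16pt
\begin{CD}
 @. L^0(A/(a_2,\ldots,a_d)) @>>> R \\
 @. @V{\partial}VV @VV{\psi}V \\
 0 @>>> L^{d-1}(A) @>>> L^{d-1}(B) @>{\delta}>> 0:_{L^d(A)}a_1 @>>> 0,
\end{CD}
\]
whose bottom row is exact by Lemma \ref{Section}(2). Here $\partial$ is the composite of the connecting maps for $a_d,\ldots,a_2$ over $A$, just as $\psi$ is their composite over $B$. (Both are identity maps if $d=1$.) The square commutes, by the naturality of the connecting maps with respect to $A/(a_2,\ldots,a_j)\to B/(a_2,\ldots,a_j)B$. Each factor of $\partial$ has target $L^i(A/(a_2,\ldots,a_{d-i}))$ for some $1\le i\le d-1$, and the algebra occurring here has dimension $i+1$. Hence $\partial$ is surjective by Lemma \ref{Section}(2). It follows that
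\[
 \psi(E)=\Ker\delta\cong L^{d-1}(A).
\]

(1) By induction $\Ker\psi=N'$. Therefore $\Ker\varphi=\psi^{-1}(\psi(E))=N'+E=N$. We also see that $N/N'\cong\Ker\delta\cong L^{d-1}(A)$.

(2) Put $\ell_i=\dim_k[L^i(A)]_n$. By induction and Lemma \ref{Section}(2),
\[
 \dim_kN_n=\dim_kN'_n+\ell_{d-1}
 =\sum_{i=0}^{d-2}\binom{d-1}{i}(\ell_i+\ell_{i+1})+\ell_{d-1}
 =\sum_{i=0}^{d-1}\binom di\ell_i.
\]

(3) Since $N_{n+1}=0$, both $N'$ and $\Ker\delta$ vanish in degree $n+1$. Let $\xi\in[\Soc L^d(A)]_n$. As $a_1\xi=0$, we can write $\xi=\delta(\eta)$ with $\eta\in[L^{d-1}(B)]_n$. Then $A_1\eta\subseteq[\Ker\delta]_{n+1}=0$, so $\eta\in\Soc L^{d-1}(B)$. By induction $\eta\in\psi(\Soc R)$, and hence $\xi\in\varphi(\Soc R)$.
\end{proof}

From now on we assume that $d\ge1$, $c=\codim A\ge1$ and $q=\indeg A\ge2$. Then $R=T/J$, where $T=k[Y_1,\ldots,Y_c]$ and $J\subseteq(Y_1,\ldots,Y_c)^q$. Thus $R_n=T_n$ for $n\le q-1$, and
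\begin{equation}\label{eq:count}
 \dim_kR/R_{\ge q-1}=\binom{c+q-2}{q-2},\qquad
 \dim_kR_{q-1}=\binom{c+q-2}{c-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:chain}
 N\subseteq\Soc R\subseteq R_{\ge q-1}=(\fraM^{q-1}+Q)/Q.
\end{equation}
The first inclusion is Definition \ref{Bbm}, applied with each $a_i$ in turn placed last. The second holds because multiplication by $Y_1$ is injective on $R_n$ for $n\le q-2$.

\begin{thm}[{\cite[Theorem 3.2]{GY}}]\label{Ineq}
One has $\Sigma(Q)\subseteq\fraM^{q-1}+Q$ and
\[
 e(A)\ge\binom{c+q-2}{q-2}+\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i(A).
\]
The two sides differ by the length of $(\fraM^{q-1}+Q)/\Sigma(Q)$. In particular, they agree exactly when $\Sigma(Q)$ contains $A_n$ for every $n\ge q-1$.
\end{thm}

\begin{proof}
The inclusion is \eqref{eq:chain}. Lemmas \ref{Section}(3) and \ref{Key}(2) give Goto's formula
\[
 \dim_kR/N=e(A)-\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i(A).
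\]
By \eqref{eq:count}, the left side is $\binom{c+q-2}{q-2}+\dim_kR_{\ge q-1}/N$.
\end{proof}

\begin{defn}[{\cite[Definition 3.4]{GY}}]
An algebra attaining the bound of Theorem \ref{Ineq} is said to have \emph{minimal multiplicity of degree $q$}.
\end{defn}

\section{The characterization}

In this section we prove the main theorem, keeping the notation $R$, $N$ and $\varphi$.

\begin{thm}[{\cite[Theorem 4.1]{GY}}]\label{Main}
Consider a homogeneous Buchsbaum $k$-algebra $A$ of dimension $d\ge1$, codimension $c\ge1$ and initial degree $q\ge2$, and an ideal $Q$ generated by a linear system of parameters. Each of the following conditions implies all the others$:$
\begin{enumerate}
\item $A$ has minimal multiplicity of degree $q$.
\item $a(A)=q-d-2$.
\item $H^i_\fraM(A)$ is concentrated in degree $q-1-i$ for each $i<d$, and $H^d_\fraM(A)$ vanishes in degrees $\ge q-d-1$.
\item The resolution of $A$ is $q$-linear, and
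\[
 \sum_{i=0}^{d-1}\binom di h^i(A)=\binom{\reg A+c-1}{c-1}.
\]
\item $\Sigma(Q)=\fraM^{q-1}+Q$.
\end{enumerate}
They also imply
\begin{enumerate}
\item[(a)] $\reg A=q-1$;
\item[(b)] $\Soc H^d_\fraM(A)=[H^d_\fraM(A)]_{q-d-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (5) says that $N=R_{\ge q-1}$. It is equivalent to (1) by Theorem \ref{Ineq}.

\par\vspace{1mm}
$(2)\text{ or }(3)\Longrightarrow(5)$: In either case $L^d(A)$ vanishes in degrees $\ge q-1$. Hence $R_{\ge q-1}\subseteq\Ker\varphi=N$, and equality holds by \eqref{eq:chain}.

\par\vspace{1mm}
$(4)\Longrightarrow(5)$: Since $\reg A=q-1$, Lemma \ref{Key}(2) and \eqref{eq:reg} show that $N$ vanishes in degrees $\ge q$. So $N\subseteq R_{q-1}$ by \eqref{eq:chain}. By Lemma \ref{Key}(2) and \eqref{eq:count}, the equality in (4) reads $\dim_kN=\dim_kR_{q-1}$. Thus $N=R_{q-1}$ and $R_q=R_1N=0$, which gives (5).

\par\vspace{1mm}
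$(5)\Longrightarrow(2),(3),(4)$, (a) and (b): By \eqref{eq:chain} we have $N=\Soc R=R_{\ge q-1}$. Then $R_q=R_1R_{q-1}=0$, so that
\[
 N=\Soc R=R_{q-1}.
\]
For every $n\ne q-2$ we therefore have $N_{n+1}=0$, and Lemma \ref{Key} yields
\[
 [\Soc L^d(A)]_n\subseteq\varphi(\Soc R)=\varphi(N)=0.
\]
But the top nonzero component of $L^d(A)$ lies in the socle. Hence this component has degree $q-2$ and is the whole socle. This proves (2) and (b).

By Lemma \ref{Key}(2), each $L^i(A)$ with $i<d$ is concentrated in degree $q-1$, as $N$ is. This gives (3). It also gives $\reg A\le q-1$ by \eqref{eq:reg}, so (a) holds and the resolution is $q$-linear. Finally, the equality in (4) is again $\dim_kN=\dim_kR_{q-1}$.
\end{proof}

The proof of the Goto--Yoshida theorem is now complete. We add one application of Lemma \ref{Key}. The inequality below is due to Kamoi and Vogel; it is quoted in \cite[Remark 4.9]{GY}, where it is asked whether equality forces a linear resolution.

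\begin{cor}\label{KV}
Let $A$ be as in Theorem $\ref{Main}$, and put $r=\reg A$. Then
\[
 \sum_{i=0}^{d-1}\binom di h^i(A)\le\binom{r+c-1}{c-1},
\]
with equality if and only if $A$ has minimal multiplicity of degree $q$. In particular, equality implies that the resolution of $A$ is $q$-linear.
\end{cor}

\begin{proof}
By Lemma \ref{Key}(2), the left side is $\dim_kN$, and $N_n=0$ for $n>r$. The right side is $\dim_kT_r$. Write $N=U/J$ with a graded ideal $U$ of $T$. Since $T_1U\subseteq J$, we have
\[
 \dim_kN_n\le\dim_kU_n-\dim_kT_1U_{n-1}\le\dim_kU_n-\dim_kU_{n-1}.
\]
Summing over $n\le r$ gives $\dim_kN\le\dim_kU_r\le\dim_kT_r$, which is the inequality. By Theorem \ref{Main}, it remains to show that equality implies $q\ge r+1$. So assume that equality holds.

\par\vspace{1mm}\noindent
{\bf Claim.} $N=N_r$ and $J_r=0$.
\par\vspace{1mm}
Equality gives $J_n=T_1U_{n-1}=Y_1U_{n-1}$ for all $n\le r$. Suppose first that $c\ge2$. If $U_{n-1}\ne0$, take a nonzero $u\in U_{n-1}$ of least $Y_1$-adic order; then $Y_2u\notin Y_1U_{n-1}$. So $U_{n-1}=0$ for all $n\le r$, and the claim follows. Suppose next that $c=1$, say $J=(Y_1^{s+1})$. Then $\dim_kN=1$, so $N=\Soc R=R_s$ and $s\le r$. By Lemma \ref{Key}(2) and (3), no $L^i(A)$ has a nonzero socle element of degree $>s$. Hence $r=s$ by \eqref{eq:reg}, and the claim holds again.

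\par\vspace{1mm}
By the claim, $L^i(A)$ is concentrated in degree $r$ for each $i<d$. By repeated use of Lemma \ref{Section}(2), so is $H^0_\fraM(A/(a_1,\ldots,a_j))$ for each $j<d$. Applying \eqref{eq:hilb} $d$ times and using $J_r=0$, we get
\[
 (1-t)^dF(A,t)\equiv F(R,t)\equiv(1-t)^{-c}\pmod{t^{r+1}}.
\]
Thus $F(A,t)\equiv F(S,t)\pmod{t^{r+1}}$, that is, $q\ge r+1$.
\end{proof}

\section{Examples}

In this section we compute $N$ for two Buchsbaum algebras taken from \cite[Examples 4.8 and 5.4]{GY}. In the first, $N$ comes entirely from $H^0_\fraM(A)$.

\begin{exam}
Let $S=k[X_0,\ldots,X_d]$ with $d\ge1$, let $f$ be a nonzero form of degree $q-1\ge1$, and put $A=S/f(X_0,\ldots,X_d)$. For any linear system of parameters we have $R\cong k[Y]/(Y^q)$, and the image of $f$ spans $R_{q-1}$. Since $\fraM f=0$ in $A$, this image lies in $N$. Hence $N=R_{\ge q-1}$, and $A$ has minimal multiplicity of degree $q$.
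\end{exam}

The second shows that the hypothesis $N_{n+1}=0$ in Lemma \ref{Key}(3) is needed.

\begin{exam}
Let $d\ge2$, and put
\[
 A=k[X_1,\ldots,X_d,Y_1,\ldots,Y_d]/(X_iY_j:1\le i,j\le d),\qquad a_i=X_i-Y_i.
\]
Then $q=2$, $c=d$ and $R\cong k[Y_1,\ldots,Y_d]/(Y_1,\ldots,Y_d)^2$. The exact sequence
\[
 0\to A\to k[X_1,\ldots,X_d]\oplus k[Y_1,\ldots,Y_d]\to k\to0
\]
shows that $L^1(A)=k(-1)$, that $L^i(A)=0$ for $i\ne1,d$, and that $\Soc L^d(A)$ is two-dimensional and lies in degree $0$. By Lemma \ref{Key}(2) we have $\dim_kN_1=d$. So $N=R_1$, and $A$ has minimal multiplicity of degree $2$. The image of $\varphi$ is one-dimensional, and therefore does not contain $[\Soc L^d(A)]_0$.
\end{exam}

\end{document}
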